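\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bsk}{{\boldsymbol k}}
\newcommand{\bsn}{{\boldsymbol n}}
\newcommand{\bsr}{{\boldsymbol r}}
\newcommand{\bss}{{\boldsymbol s}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\bsal}{{\boldsymbol\alpha}}
\newcommand{\bsrho}{{\boldsymbol\rho}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caT}{{\mathcal T}}

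\begin{document}

\title[Multispecies virial expansions]{Sharp Domains and Tree-Graph Bounds for Multispecies Virial Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the convergence theorem of Jansen, Tate, Tsagkarogiannis and Ueltschi for virial expansions with infinitely many species. Its summability assumptions are removed, and its domain is enlarged to an $\ell^2$ domain whose radii and exponent cannot be increased in general. For pair interactions we prove a tree-graph inequality for two-connected graphs. It gives convergence for repulsive mixtures whenever the densities satisfy the Koteck\'y-Preiss criterion, which doubles the known domain. For one repulsive species we show that the radius of convergence is at least $0.39/C$, where $C$ is the $L^1$ norm of the Mayer function. The previous bound was $0.232/C$.
\end{abstract}

\maketitle

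\section{Introduction}
\label{sec intro}

The pressure of a dilute gas can be expanded in powers of the activity, with coefficients given by connected graphs, or in powers of the density, with coefficients given by two-connected graphs. The first expansion is much better understood. Tree-graph inequalities \cite{Pen67,PY} bound its coefficients directly and lead to the Koteck\'y-Preiss criterion \cite{KP,Uel}. For a repulsive potential $U$ they give the radius $1/({\rm e}C)$, where $C=\int|\e{-U}-1|$. No inequality of this kind has been available for two-connected graphs, as noted in \cite[Section 6]{Tsa}.

The convergence of the virial expansion has therefore been obtained by other routes, with a loss. For repulsive potentials, Lebowitz and Penrose \cite{LP} found the radius $0.144/C$. The best general bound so far is that of Groeneveld \cite{Gro}, about $0.232/C$; modern proofs and potential-dependent refinements are due to Ramawadh and Tate \cite{RT}, Nguyen and Fern\'andez \cite{NF}, and Jansen \cite{Jan}. Groeneveld also announced the bound $0.278/C$, but a proof does not seem to have appeared \cite[Section 2]{Jan}. A recent expansion in the canonical ensemble reaches $0.179/C$ \cite{Sco}.

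Mixtures of infinitely many species were first treated by Jansen, Tate, Tsagkarogiannis and Ueltschi \cite{JTTU}, using Lagrange-Good inversion. Jansen, Kuna and Tsagkarogiannis \cite{JKT} later proved an inversion theorem for arbitrary spaces of species, which provides the best explicit criterion that we know of. For repulsive interactions, it asks that \emph{twice} the density satisfy the Koteck\'y-Preiss criterion.

In the first part of this article we return to the main theorem of \cite{JTTU}, where the pressure is an arbitrary power series. We replace Lagrange-Good inversion by an iteration, so that there is no determinant to estimate. This gives stronger bounds under weaker assumptions, and it settles a question about the inverse series that was only partly answered in \cite{JTTU}. Examples show that neither the radii nor the summability exponent of the new domain can be improved.

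The second part concerns pair interactions, where we go beyond the bounds that inversion has given. We prove a tree-graph inequality for two-connected graphs, valid for stable interactions. The resulting criterion contains that of \cite{JKT}, and it removes the factor two from the repulsive part of the interaction. For repulsive systems we then obtain the constant $0.39$, which exceeds both Groeneveld's announced constant and $1/{\rm e}$. It has been conjectured that the virial series of a repulsive gas converges further than the activity series (see the introduction of \cite{Jan}). Our bound confirms this for hard spheres in high dimensions.

Several ingredients are known. Recursions that modify the activity around a particle were used for repulsive gases by Meeron \cite{Mee} and by Michelen and Perkins \cite{MP}. Equations from which the activity has been eliminated are the basis of \cite{Gro,Jan}. The edge weight $1-\e{-|U|}$ is due to Procacci and Yuhjtman \cite{PY}. The new step is to estimate how much each coefficient \emph{oscillates} as the modification varies. Passing from activities to densities subtracts one member of a family from the others. This may double a bound on absolute values, but it leaves oscillations unchanged.

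Section \ref{sec virial} deals with general power series. The tree-graph inequality is proved in Section \ref{sec graphs}, and the constant $0.39$ is obtained in Section \ref{sec repulsive}. Section \ref{sec gas} gives the consequences for mixtures of rigid molecules and for a single species.

\section{General virial expansions}
\label{sec virial}

\subsection{Setting \& results}

Let $p(\bsz)$ be a formal power series in $\bsz=(z_1,z_2,\dots)$ without constant term, in which the coefficient of each $z_i$ is non-zero. Multi-indices $\bsn$ have finitely many non-zero entries. We write $\bsz^\bsn=\prod_i z_i^{n_i}$, $|\bsn|=\sum_i n_i$ and $\partial_i=\partial/\partial z_i$. The densities are $\rho_i=z_i\,\partial_ip(\bsz)$. This relation has a unique formal inverse $\bsz(\bsrho)$ without constant term, characterised by
\begin{equation}
\label{fixed point}
z_i(\bsrho)=\frac{\rho_i}{\partial_ip(\bsz(\bsrho))}.
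\end{equation}
The virial coefficients are $c(\bsn)=[\bsrho^\bsn]\,p(\bsz(\bsrho))$, where $[\bsrho^\bsn]$ extracts the coefficient of $\bsrho^\bsn$.

\begin{theorem}
\label{thm virial}
Let $R_i>0$ and $a_i\geq0$, $i\in\bbN$, be such that
\begin{itemize}
\item $p(\bsz)$ converges absolutely in $D=\{\bsz\in\bbC^\bbN : |z_i|<R_i \text{ for all } i\}$;
\item $|\partial_ip(\bsz)|\geq\e{-a_i}$ for all $i$ and all $\bsz\in D$.
\end{itemize}
Set $s_i=R_i\e{-a_i}$ and $M=\sup_D|p|$. Then
\begin{equation}
\label{l2 bound}
\sum_\bsn|c(\bsn)|^2\,\bss^{2\bsn}\leq M^2 .
\end{equation}
In particular $|c(\bsn)|\leq M\prod_i(\e{a_i}/R_i)^{n_i}$. If $M<\infty$, the virial series converges absolutely in
\begin{equation}
\label{domain}
D'=\Bigl\{\bsrho\in\bbC^\bbN : |\rho_i|<s_i\text{ for all }i,\ \sum_i|\rho_i/s_i|^2<\infty\Bigr\}.
\end{equation}
\end{theorem}

For comparison, Theorem 2.1 of \cite{JTTU} assumes $|\log\partial_ip|<a_i$ in $D$. It also needs radii $r_i<R_i$ with $\sum_i\sqrt{r_i/R_i}<\infty$ and $\sum_ir_ia_i^2/R_i<\infty$. Its conclusion is $|c(\bsn)|\leq KM\prod_i(\e{a_i}/r_i)^{n_i}$, with a constant $K$ that depends on these parameters. Every point of the domain obtained there satisfies $\sum_i|\rho_i/s_i|^{1/2}<\infty$.

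The authors of \cite{JTTU} ask whether $\bsz(\bsrho)\in D$ throughout their domain, and they prove it in a smaller one. The answer is positive in all of $D'$.

\begin{theorem}
\label{thm z}
Under the assumptions of Theorem \ref{thm virial}, every multi-index $\bsk$ satisfies
\begin{equation}
\label{l2 bound z}
\sum_\bsn\Bigl|[\bsrho^\bsn]\frac{\bsz(\bsrho)^\bsk}{\bsrho^\bsk}\Bigr|^2\bss^{2\bsn}\leq\prod_i\e{2a_ik_i}.
\end{equation}
For $\bsrho\in D'$, the series $z_i(\bsrho)$ converge absolutely and $|z_i(\bsrho)|\leq\e{a_i}|\rho_i|$. The point $\bsz(\bsrho)$ belongs to $D$ and solves \eqref{fixed point}. If $M<\infty$, the virial series sums to $p(\bsz(\bsrho))$.
\end{theorem}

Both theorems are proved in Section \ref{sec iteration}.

\subsection{Optimality of the domain}
\label{sec optimal}

The inversion theorem of \cite[Section 2]{JKT} gives absolute convergence of $\bsz(\bsrho)$ whenever $|\rho_i|\leq s_i$ for all $i$. It requires the stronger hypothesis that $\partial_ip(0)=1$ and
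\[
\sum_\bsn\bigl|[\bsz^\bsn]\log\partial_ip\bigr|\prod_jR_j^{n_j}\leq a_i .
\]
The difference matters already for one species. For $p(z)=\log(1+z)$, optimising over $R$ gives the radius $1/4$ with the theorems of \cite{JTTU,JKT}, and the radius $1/2$ with Theorem \ref{thm virial}. The next result shows that a summability condition as in \eqref{domain} is unavoidable when only the values of $\log\partial_ip$ are controlled.

\begin{proposition}
\label{prop optimal}
Each of the following occurs for some $p$ and $(R_i)$ such that $p$ converges absolutely in $D$, $M<\infty$, and $|\log\partial_ip|<a_i=1$ in $D$.
\begin{itemize}
\item[(a)] The virial series fails to converge absolutely as soon as $|\rho_i|>s_i$ for some $i$.
\item[(b)] For a given $q>2$, it fails to converge absolutely at some $\bsrho$ with $\sup_i|\rho_i/s_i|<1$ and $\sum_i|\rho_i/s_i|^q<\infty$.
\end{itemize}
\end{proposition}

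\begin{proof}
For (a), take $\sum_iR_i<\infty$ and $p(\bsz)=\sum_iR_i(1-\e{-z_i/R_i})$. By Lagrange inversion, the coefficient of $\rho_i^n$ is $R_i^{1-n}(n-1)^{n-1}/n!$. The radius in the variable $\rho_i$ is therefore $R_i/{\rm e}$.

For (b), fix $\kappa\in(1/q,1/2)$ and an integer $m$ with $(m-1)/2>m\kappa$. Let $N$ be a power of 2, and let $A$ be an $N\times N$ matrix with entries $\pm1$ and orthogonal rows. Following Bohnenblust and Hille \cite{BH}, consider the polynomial in $mN$ variables
\[
S(x)=\lambda\sum_{i_1,\dots,i_m=1}^N x_{1,i_1}A_{i_1i_2}x_{2,i_2}\cdots A_{i_{m-1}i_m}x_{m,i_m},\qquad\lambda=\tfrac12N^{-(m+1)/2}.
\]
Since $A$ has operator norm $\sqrt N$, we have $|S|\leq\frac12$ in the closed unit polydisc. As $S$ is affine in each variable, Cauchy's formula gives the same bound for its first partial derivatives.

We need a lower bound on the sum $\|S^k\|_1$ of the moduli of the coefficients of $S^k$. Each of these moduli is at most $(k!)^m\lambda^k$. The sum of their squares is the mean of $|S|^{2k}$ over the unit torus, which is at least $(\lambda^2N^m)^k$ by Jensen's inequality. Hence
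\begin{equation}
\label{lower S}
\|S^k\|_1\geq2^{-k}(k!)^{-m}N^{k(m-1)/2}.
\end{equation}

Let $p_N(x_0,x)=x_0+\sum_{\ell,i}x_{\ell,i}+x_0S(x)$, and denote its densities by $u_0$ and $u=(u_{\ell,i})$. Homogeneity of $S$ gives $p_N=u_0+\sum u_{\ell,i}-mx_0S(x)$. Moreover $x_0=u_0/(1+S(x))$ and $x=u+O(u_0)$. The part of the virial series that is linear in $u_0$ is thus
\begin{equation}
\label{linear part}
u_0+mu_0\sum_{k\geq1}(-1)^kS(u)^k .
\end{equation}

Now split the species into blocks of $mN+1$ variables $\bsz^{(N)}$, for $N=2,4,8,\dots$. Put $\eps_N=N^{-m-1}$ and $p(\bsz)=\sum_N\eps_N\,p_N(\bsz^{(N)}/\eps_N)$, and take $R_i=\eps_N$ in block $N$. Since $\|p_N\|_1\leq(m+2)N^m$, the series $p$ converges absolutely in $D$ and is bounded. Also $|\partial_ip-1|\leq\frac12$, so that $|\log\partial_ip|<1$.

Choose $\rho_i=\frac13\eps_NN^{-\kappa}$ in block $N$. Then $\sup_i|\rho_i/s_i|<1$, and $\sum_i|\rho_i/s_i|^q<\infty$ because $\kappa q>1$. By \eqref{lower S} and \eqref{linear part}, block $N$ contributes at least
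\[
K_{k,m}\,N^{k((m-1)/2-m\kappa)-m-1-\kappa}
\]
to $\sum_\bsn|c(\bsn)\bsrho^\bsn|$, where $K_{k,m}>0$ does not depend on $N$. For a large enough fixed $k$, this tends to infinity with $N$.
\end{proof}

\subsection{Iteration \& bounds on the coefficients}
\label{sec iteration}

Equation \eqref{fixed point} is also the starting point of \cite{JKT}, where it is estimated term by term. We iterate it in the class of bounded holomorphic functions.

\begin{proof}[Proof of Theorem \ref{thm virial}]
Fix $N$ and set $z_i=\rho_i=0$ for $i>N$. This does not affect the coefficients whose multi-index is supported in $\{1,\dots,N\}$. On $\Delta_N=\{\bsrho\in\bbC^N:|\rho_i|<s_i\}$, define
\[
\bsz^{(0)}=0,\qquad z_i^{(m+1)}(\bsrho)=\frac{\rho_i}{\partial_ip(\bsz^{(m)}(\bsrho))}.
\]
By induction, $\bsz^{(m)}$ is well defined and holomorphic in $\Delta_N$, with
\begin{equation}
\label{iterates}
|z_i^{(m)}(\bsrho)|\leq\e{a_i}|\rho_i|<R_i .
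\end{equation}
Because of the factor $\rho_i$, another induction shows that the Taylor series of $\bsz^{(m)}$ agrees with $\bsz(\bsrho)$ up to total degree $m$. So $p\circ\bsz^{(m)}$ is bounded by $M$ in $\Delta_N$, and its Taylor coefficients of degree at most $m$ are the $c(\bsn)$. Parseval's identity on tori with radii increasing to $s_i$ gives \eqref{l2 bound}, with the sum restricted to these $\bsn$. Now let $m\to\infty$ and $N\to\infty$.

Absolute convergence follows from the Cauchy-Schwarz inequality, as in Bohr's work on series in infinitely many variables \cite{Boh}:
\begin{equation}
\label{CS}
\sum_\bsn|c(\bsn)\bsrho^\bsn|\leq M\prod_i\bigl(1-|\rho_i/s_i|^2\bigr)^{-1/2}.
\end{equation}
The product is finite for $\bsrho\in D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm z}]
The same argument, applied to $\prod_i(\partial_ip\circ\bsz^{(m)})^{-k_i}$, gives \eqref{l2 bound z}. Absolute convergence of $z_i(\bsrho)$ in $D'$ follows as in \eqref{CS}.

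The maps $\bsz^{(m)}$ are uniformly bounded in $\Delta_N$ and each of their Taylor coefficients is eventually constant. They therefore converge locally uniformly to $\bsz(\bsrho)$. Together with \eqref{iterates}, this proves the remaining claims for finitely supported $\bsrho$.

For general $\bsrho\in D'$, let $\bsrho^{[N]}$ be its truncation to $N$ entries. Absolute convergence gives $z_i(\bsrho^{[N]})\to z_i(\bsrho)$ for each $i$. All the points $\bsz(\bsrho^{[N]})$ are dominated entrywise by $(\e{a_i}|\rho_i|)_i\in D$. The series $p$ and $\partial_ip$ converge absolutely at this point, so the claims follow by dominated convergence.
\end{proof}

\section{Two-connected graphs and trees}
\label{sec graphs}

We now turn to pair interactions. Let $\bbX$ be a measurable space, whose points specify the species, position and internal state of a particle. Let $U:\bbX^2\to\bbR\cup\{+\infty\}$ be symmetric and measurable, and set
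\[
\zeta=\e{-U}-1,\qquad\bar\zeta=1-\e{-|U|},\qquad
t=\begin{cases}\bar\zeta&\text{where }U\geq0,\\2\bar\zeta&\text{where }U<0.\end{cases}
\]

\begin{assumption}
\label{ass stability}
There are measurable functions $b,b^*:\bbX\to[0,\infty)$ such that
\[
\sum_{1\leq i<j\leq n}U(X_i,X_j)\geq-\sum_{i=1}^nb(X_i)\qquad\text{and}\qquad U(X,Y)\geq-b^*(Y)
\]
for all $n$ and all $X_1,\dots,X_n,X,Y\in\bbX$.
\end{assumption}

If $U\geq0$, we take $b=b^*=0$, and then $t=\bar\zeta=|\zeta|$.

Let $\caC(S)$, $\caB(S)$ and $\caT(S)$ be the sets of connected graphs, two-connected graphs and trees with vertex set $S$. A single edge counts as two-connected. We write $ij\in g$ when $\{i,j\}$ is an edge of $g$. The virial coefficients are integrals of
\[
B(X_0,\dots,X_n)=\sum_{g\in\caB(\{0,\dots,n\})}\ \prod_{ij\in g}\zeta(X_i,X_j).
\]

\begin{theorem}
\label{thm tree}
Under Assumption \ref{ass stability}, for all $n\geq1$ and $X_0,\dots,X_n\in\bbX$,
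\[
|B(X_0,\dots,X_n)|\leq\prod_{j=1}^n\e{b(X_j)+b^*(X_j)}\Bigl(\sum_{j=1}^n\bar\zeta(X_0,X_j)\Bigr)\sum_{g\in\caT(\{1,\dots,n\})}\ \prod_{ij\in g}t(X_i,X_j).
\]
\end{theorem}

For $U\geq0$, the right side is Penrose's bound for connected graphs, restricted to the trees in which $0$ is a leaf. Next, let $\nu$ be a $\sigma$-finite measure on $\bbX$, which stands for the modulus of the density. Define
\[
\bar B(X)=\sum_{n\geq1}\frac1{n!}\int_{\bbX^n}|B(X,X_1,\dots,X_n)|\,\dd\nu(X_1)\cdots\dd\nu(X_n).
\]

\begin{theorem}
\label{thm KP}
Suppose that Assumption \ref{ass stability} holds, and that a measurable function $a:\bbX\to[0,\infty)$ satisfies
\begin{equation}
\label{KP}
\int t(X,Y)\e{a(Y)+b(Y)+b^*(Y)}\dd\nu(Y)\leq a(X)\qquad\text{for all }X\in\bbX.
\end{equation}
Then $\bar B(X)\leq\int\bar\zeta(X,Y)\e{a(Y)+b(Y)+b^*(Y)}\dd\nu(Y)\leq a(X)$ for all $X$.
\end{theorem}

The criterion of \cite[Section 3]{JKT} requires $\int\bar\zeta(X,\cdot)\e{2a'+b+b^*}\dd\nu\leq a'(X)$ for some function $a'$. With $a=2a'$, this is \eqref{KP} with $t$ replaced by $2\bar\zeta$ everywhere. Theorem \ref{thm KP} therefore contains it, and allows exactly twice the density when $U\geq0$. In that case \eqref{KP} is the Koteck\'y-Preiss criterion in the form of \cite{Uel}, with the density in place of the activity.

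The two theorems are proved at the end of this section, after two lemmas.

\subsection{An equation in the densities}

Fix $X_0,\dots,X_n$ and let $V=\{1,\dots,n\}$. Write $U_{ij}=U(X_i,X_j)$ for $i\neq j$, put $U_{ii}=0$, and define $\zeta_{ij}$, $\bar\zeta_{ij}$, $t_{ij}$ accordingly. We split the Boltzmann factor as $\e{-U_{ij}}=r_{ij}\alpha_{ij}$, where
\[
r_{ij}=\min(1,\e{-U_{ij}}),\qquad\alpha_{ij}=\max(1,\e{-U_{ij}}).
\]
With $q_{ij}=1-1/\alpha_{ij}$, we have
\begin{equation}
\label{edge weights}
\bar\zeta_{ij}=(1-r_{ij})+q_{ij},\qquad t_{ij}=\bar\zeta_{ij}+q_{ij}.
\end{equation}
For $0\leq i\leq n$, let $\bsr_i=(r_{ij})_{j\in V}$ and $\bsal_i=(\alpha_{ij})_{j\in V}$. Vectors are multiplied entrywise, $1$ also denotes the constant vector, and $\theta^S=\prod_{j\in S}\theta_j$ for $S\subset V$.

We work in the finite-dimensional algebra $\caA=\bbR[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$. The relations $z_j^2=0$ remove every term in which a vertex is used twice, and all exponentials and logarithms below are finite sums. For $\theta\in\bbR^V$, let
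\[
Z(\theta)=\sum_{S\subset V}\theta^Sz^S\prod_{\{i,j\}\subset S}\e{-U_{ij}},\qquad W(\theta)=\log Z(\theta).
\]
For $0\leq i\leq n$, define
\[
F_i(\theta)=W(\theta)-W(\theta\bsr_i),\qquad J_i=W(\bsr_i)-W(\bsr_i\bsal_i).
\]
These elements have no constant term.

Let $\varphi(S)=\sum_{g\in\caC(S)}\prod_{ij\in g}\zeta_{ij}$, and define the densities by $\rho_j=\sum_{S\subset V,\,S\ni j}\varphi(S)z^S$. Expanding the Boltzmann factors into graphs and separating the component of $j$, or of $0$, we find
\begin{equation}
\label{components}
z_jZ(\bsr_j\bsal_j)=\rho_jZ(1),\qquad Z(\bsr_0\bsal_0)=Z(1)\sum_{S\subset V}\varphi(S\cup\{0\})z^S .
\end{equation}
The first identity reads
\begin{equation}
\label{z rho}
z_j=\rho_j\e{F_j(1)+J_j}.
\end{equation}
Note that $\rho_j^2=0$, and that $\rho^S$ equals $z^S$ plus terms of higher degree. The $\rho^S$, $S\subset V$, thus form a basis of $\caA$. \emph{From now on, all coefficients refer to this basis.}

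A connected graph containing $0$ consists of an unordered family of blocks through $0$, with a rooted connected graph attached at each of their other vertices. This classical decomposition (see \cite[Section 3]{JTTU}) shows that the sum in \eqref{components} equals $\exp\sum_{S\neq\emptyset}B(X_0,(X_j)_{j\in S})\rho^S$. Taking logarithms,
\begin{equation}
\label{B coefficient}
B(X_0,\dots,X_n)=-[\rho^V]\bigl(F_0(1)+J_0\bigr).
\end{equation}

Finally, we give each non-empty $\gamma\subset V$ the non-negative weight
\[
w(\gamma)=\prod_{\{i,j\}\subset\gamma}r_{ij}\sum_{g\in\caC(\gamma)}\prod_{ij\in g}(\alpha_{ij}-1).
\]

\begin{lemma}
\label{lem derivative}
For every smooth path $\theta(s)$ in $\bbR^V$,
\[
\frac{\dd}{\dd s}W(\theta(s))=\sum_{\emptyset\neq\gamma\subset V}\frac{\dd\,\theta(s)^\gamma}{\dd s}\,w(\gamma)\,\rho^\gamma E_\gamma(\theta(s)),
\]
where
\[
E_\gamma(\theta)=\prod_{j\in\gamma}\exp\Bigl\{F_j(1)-F_j\Bigl(\theta\prod_{i\in\gamma,\,i<j}\bsr_i\Bigr)+J_j\Bigr\}.
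\]
\end{lemma}

\begin{proof}
Write $\e{-U_{ij}}=r_{ij}(1+(\alpha_{ij}-1))$, expand the second factors into graphs, and group by connected components. This gives
\[
Z(\theta)=\sum_{\{\gamma_1,\dots,\gamma_k\}}\ \prod_{\ell}\theta^{\gamma_\ell}z^{\gamma_\ell}w(\gamma_\ell)\prod_{\ell<\ell'}\ \prod_{i\in\gamma_\ell,\,j\in\gamma_{\ell'}}r_{ij},
\]
where the sum is over families of disjoint non-empty subsets of $V$. The derivative selects one set $\gamma$. Every vertex $j$ of the other sets then carries the extra factor $\prod_{i\in\gamma}r_{ij}$, and the factor $z^\gamma$ enforces disjointness from $\gamma$. Hence
\[
\frac{\dd}{\dd s}Z(\theta(s))=\sum_\gamma\frac{\dd\,\theta(s)^\gamma}{\dd s}\,w(\gamma)\,z^\gamma Z\Bigl(\theta(s)\prod_{i\in\gamma}\bsr_i\Bigr).
\]
Divide by $Z(\theta(s))$, insert \eqref{z rho}, and use the telescoping sum
\[
W(\theta)-W\Bigl(\theta\prod_{i\in\gamma}\bsr_i\Bigr)=\sum_{j\in\gamma}F_j\Bigl(\theta\prod_{i\in\gamma,\,i<j}\bsr_i\Bigr).\qedhere
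\]
\end{proof}

\subsection{Oscillations of the coefficients}

For $P,Q\in\caA$, write $P\preceq Q$ if $[\rho^S]P\leq[\rho^S]Q$ for every $S$. The \emph{spread} of a bounded non-empty set $\caF\subset\caA$ is the element $\sigma(\caF)\in\caA$ defined as follows: $[\rho^S]\sigma(\caF)$ is the length of the smallest closed interval that contains $0$ and all the numbers $[\rho^S]P$, $P\in\caF$.

The coefficients of $\sigma(\caF)$ bound the moduli of the coefficients of every $P\in\caF$. The spread is monotone under inclusion, and it does not change when $\caF$ is replaced by its closed convex hull. Operations on sets are understood elementwise, so that $\caF\caG=\{PQ:P\in\caF,\,Q\in\caG\}$.

\begin{lemma}
\label{lem spread}
Let $\caF,\caG\subset\caA$ be bounded and non-empty.
\begin{itemize}
\item[(a)] $\sigma(\caF+\caG)\preceq\sigma(\caF)+\sigma(\caG)$ and $\sigma(\caF\caG)\preceq\sigma(\caF)\sigma(\caG)$.
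\item[(b)] If the elements of $\caF$ have no constant term, then $\sigma(\exp\caF)\preceq\exp\sigma(\caF)$.
\item[(c)] If $P\in\caF$, then $\sigma(P-\caF)\preceq\sigma(\caF)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound for sums is clear. If $x\in[-x_-,x_+]$ and $y\in[-y_-,y_+]$ with $x_\pm,y_\pm\geq0$, then
\[
-(x_-y_++x_+y_-)\leq xy\leq x_+y_++x_-y_- .
\]
This interval contains $0$ and has length $(x_-+x_+)(y_-+y_+)$. Applying this to each term of $[\rho^S](PQ)=\sum_{S'\subset S}[\rho^{S'}]P\,[\rho^{S\setminus S'}]Q$ proves (a). Part (b) follows from (a) and the exponential series. In (c), each coefficient of $P-\caF$ lies in a reflected translate of the corresponding interval for $\caF$. The new interval contains $0$ because $P\in\caF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tree}]
Write $b_j=b(X_j)$ and $b(\gamma)=\sum_{j\in\gamma}b_j$, and likewise for $b^*$. The box $\Theta=\prod_{j\in V}[0,\e{b_j^*}]$ contains $1$ and every $\bsr_i\bsal_i$, and it is stable under multiplication by each $\bsr_i$. For $0\leq i\leq n$, set
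\[
h_i=\sigma\bigl(\{F_i(\theta):\theta\in\Theta\}\bigr)+\sigma(\{J_i\}).
\]
Lemma \ref{lem spread}, with $P=F_j(1)$ in part (c), gives
\begin{equation}
\label{spread E}
\sigma(E_\gamma(\Theta))\preceq\prod_{j\in\gamma}\e{h_j}.
\end{equation}

Let $\theta',\theta''\in\Theta$ with $\theta'\leq\theta''$ entrywise. Each $\theta^\gamma$ is non-decreasing along the segment from $\theta'$ to $\theta''$. Integrating Lemma \ref{lem derivative} along this segment, we get
\begin{equation}
\label{increment}
W(\theta'')-W(\theta')=\sum_\gamma\bigl((\theta'')^\gamma-(\theta')^\gamma\bigr)w(\gamma)\rho^\gamma\bar E_\gamma,
\end{equation}
with $\bar E_\gamma$ in the closed convex hull of $E_\gamma(\Theta)$. We use this for $F_i(\theta)$, where $(\theta',\theta'')=(\theta\bsr_i,\theta)$, and for $-J_i$, where $(\theta',\theta'')=(\bsr_i,\bsr_i\bsal_i)$. In these two cases the difference $(\theta'')^\gamma-(\theta')^\gamma$ is non-negative and equals, respectively,
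\[
\begin{split}
\theta^\gamma\Bigl(1-\prod_{j\in\gamma}r_{ij}\Bigr)&\leq\e{b^*(\gamma)}\sum_{j\in\gamma}(1-r_{ij}),\\
(\bsr_i\bsal_i)^\gamma\Bigl(1-\prod_{j\in\gamma}(1-q_{ij})\Bigr)&\leq\e{b^*(\gamma)}\sum_{j\in\gamma}q_{ij}.
\end{split}
\]
We apply Lemma \ref{lem spread}(a) to \eqref{increment} in each case, treating these differences as constant elements of $\caA$, and we add the results. By \eqref{edge weights} and \eqref{spread E},
\begin{equation}
\label{h bound}
h_i\preceq\sum_{j\in V}\bar\zeta_{ij}\sum_{\gamma\ni j}\e{b^*(\gamma)}w(\gamma)\prod_{k\in\gamma}\rho_k\e{h_k}.
\end{equation}

Next we estimate $w(\gamma)$. Since $\alpha_{ij}-1=\alpha_{ij}q_{ij}$ and $1=\alpha_{ij}(1-q_{ij})$,
\[
w(\gamma)=\prod_{\{i,j\}\subset\gamma}\e{-U_{ij}}\sum_{g\in\caC(\gamma)}\ \prod_{ij\in g}q_{ij}\prod_{ij\notin g}(1-q_{ij}).
\]
The sum is the probability that a random graph on $\gamma$, with independent edges of probabilities $q_{ij}$, is connected. Stability and a union bound over spanning trees yield
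\[
w(\gamma)\leq\e{b(\gamma)}\sum_{g\in\caT(\gamma)}\prod_{ij\in g}q_{ij}.
\]
Put $\mu_k=\e{b_k+b_k^*}\rho_k$ and
\[
L_j=\sum_{\gamma\ni j}\ \sum_{g\in\caT(\gamma)}\ \prod_{k\ell\in g}q_{k\ell}\prod_{k\in\gamma}\mu_k\e{h_k},\qquad
T_j=\sum_{\gamma\ni j}\ \sum_{g\in\caT(\gamma)}\ \prod_{k\ell\in g}t_{k\ell}\prod_{k\in\gamma}\mu_k .
\]
Then \eqref{h bound} gives $h_i\preceq\sum_j\bar\zeta_{ij}L_j$ for $0\leq i\leq n$. Decomposing a tree into its branches at $j$, and using \eqref{edge weights} again, we obtain
\[
L_j=\mu_j\e{h_j}\exp\Bigl(\sum_kq_{jk}L_k\Bigr)\preceq\mu_j\exp\Bigl(\sum_kt_{jk}L_k\Bigr),\qquad
T_j=\mu_j\exp\Bigl(\sum_kt_{jk}T_k\Bigr).
\]
The coefficient of $\rho^S$ in $\mu_j\exp(\sum_kt_{jk}L_k)$ is a polynomial with non-negative coefficients in the numbers $[\rho^{S'}]L_k\geq0$, where $S'\subsetneq S$. Induction on $|S|$ therefore shows that $L_j\preceq T_j$. By \eqref{B coefficient},
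\[
|B(X_0,\dots,X_n)|\leq[\rho^V]h_0\leq\sum_{j\in V}\bar\zeta_{0j}\,[\rho^V]T_j,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm KP}]
This is now the usual summation over trees. Let $\dd\mu=\e{b+b^*}\dd\nu$. Theorem \ref{thm tree} and symmetry give $\bar B(X)\leq\int\bar\zeta(X,Y)G(Y)\,\dd\mu(Y)$, where
\[
G(X_1)=\sum_{n\geq1}\frac1{(n-1)!}\int\sum_{g\in\caT(\{1,\dots,n\})}\ \prod_{ij\in g}t(X_i,X_j)\,\dd\mu(X_2)\cdots\dd\mu(X_n).
\]
Let $G_m$ be the contribution of the trees of height at most $m$, with root $1$. Then $G_0=1$ and $G_{m+1}(X)=\exp\int t(X,Y)G_m(Y)\,\dd\mu(Y)$. By \eqref{KP} and induction, $G_m\leq\e{a}$ for all $m$. Monotone convergence gives $G\leq\e{a}$.
\end{proof}

\section{Repulsive interactions}
\label{sec repulsive}

For $U\geq0$ and constant $a$, the best choice in \eqref{KP} is $a=1$, and the criterion becomes $\int|\zeta(X,\cdot)|\,\dd\nu\leq1/{\rm e}$. This constant is optimal for the activity expansion, as the proof of Theorem \ref{thm one species}(c) below shows. The virial expansion goes further.

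\begin{theorem}
\label{thm repulsive}
If $U\geq0$ and $\int|\zeta(X,Y)|\,\dd\nu(Y)\leq0.39$ for all $X\in\bbX$, then $\bar B(X)\leq0.94$ for all $X\in\bbX$.
\end{theorem}

The gain comes from integrating over the particles before taking the supremum over $\theta$. Consider sequences $P=(P_n)_{n\geq0}$ of real symmetric measurable functions $P_n$ on $\bbX^n$, with the product and seminorms
\[
\begin{split}
(PQ)_n(X_1,\dots,X_n)&=\sum_{S\subset\{1,\dots,n\}}P_{|S|}\bigl((X_j)_{j\in S}\bigr)\,Q_{n-|S|}\bigl((X_j)_{j\notin S}\bigr),\\
\|P\|_N&=\sum_{n=0}^N\frac1{n!}\int|P_n|\,\dd\nu^{\otimes n}.
\end{split}
\]
We have $\|PQ\|_N\leq\|P\|_N\|Q\|_N$. Exponentials are taken with respect to this product.

\begin{lemma}
\label{lem median}
Let $P_0=Q_0=0$. If $\|P\|_N\leq\beta$, $\|Q\|_N\leq\beta$ and $\|P-Q\|_N\leq\delta$, then
\[
\|\e{P}-\e{Q}\|_N\leq2\e{\beta}(1-\e{-\delta/2}).
\]
\end{lemma}

\begin{proof}
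Let $M$ be the pointwise median of $0$, $P$ and $Q$. It lies between any two of them. With $u=\|P-M\|_N$ and $v=\|Q-M\|_N$, we therefore have $\|M\|_N+u\leq\beta$, $\|M\|_N+v\leq\beta$ and $u+v\leq\delta$. Factoring out $\e{M}$ gives
\[
\|\e{P}-\e{Q}\|_N\leq\e{\|M\|_N}(\e{u}-1+\e{v}-1)\leq\e{\beta}(1-\e{-u}+1-\e{-v}).
\]
The claim follows since $1-\e{-x}$ is increasing and concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm repulsive}]
For $X\in\bbX$ and measurable $\theta:\bbX\to[0,1]$, we define a sequence $H(X,\theta)$. Its zeroth term is $0$, and
\[
H(X,\theta)_n(X_1,\dots,X_n)=[\rho^V]\bigl(F_0(1)-F_0(\theta)\bigr),
\]
computed as in Section \ref{sec graphs} with $X_0=X$ and $\theta_j=\theta(X_j)$. This is a polynomial in the $\zeta_{ij}$ and $\theta_j$, so all functions below are jointly measurable. Setting $z_k=0$ for $k\notin S$ shows that, for $j\notin S$,
\begin{equation}
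\label{locality}
[\rho^S]\bigl(F_j(1)-F_j(\theta)\bigr)=H(X_j,\theta)_{|S|}\bigl((X_k)_{k\in S}\bigr).
\end{equation}

Since $U\geq0$, we have $J_i=0$, and $w(\gamma)$ equals $1$ for singletons and $0$ otherwise. Let $\eta_s=1+s\zeta(X,\cdot)$ for $0\leq s\leq1$, so that $1-s\leq\eta_s\leq1$. Lemma \ref{lem derivative} along the path $\theta\eta_s$ gives
\[
F_0(\theta)=\sum_{j\in V}|\zeta_{0j}|\,\rho_j\int_0^1\theta_j\e{F_j(1)-F_j(\theta\eta_s)}\dd s .
\]
Subtract this identity for two functions $\theta$ and $\theta'$, extract the coefficient of $\rho^V$ using \eqref{locality}, and integrate over $X_1,\dots,X_n$. Summing over $n\leq N+1$ with weights $1/n!$, we obtain
\begin{multline}
\label{norm recursion}
\|H(X,\theta)-H(X,\theta')\|_{N+1}\\
\leq\int\dd\nu(Y)\,|\zeta(X,Y)|\int_0^1\bigl\|\theta'(Y)\e{H(Y,\theta'\eta_s)}-\theta(Y)\e{H(Y,\theta\eta_s)}\bigr\|_N\,\dd s .
\end{multline}

We show by induction on $N$ that, for all $X$, $\theta$ and $\theta'$,
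\begin{equation}
\label{induction}
\|H(X,\theta)-H(X,\theta')\|_N\leq1,\qquad\|H(X,\theta)\|_N\leq0.8+0.14\sup(1-\theta).
\end{equation}
This is trivial for $N=0$. Assume that it holds for $N$. Every exponential in \eqref{norm recursion} then has seminorm at most $\e{0.94}<2.56$. By Lemma \ref{lem median}, the difference of two of them has seminorm at most $5.12\,(1-\e{-1/2})<2.02$. For two such exponentials $E,E'$ and numbers $0\leq x\leq x'\leq1$, it follows that
\begin{equation}
\label{two exponentials}
\|x'E'-xE\|_N\leq(x'-x)\|E'\|_N+2.02\,x\leq2.56 .
\end{equation}
Since $0.39\times2.56<1$, the first bound in \eqref{induction} holds for $N+1$.

For the second bound, take $\theta'=1$, so that $H(X,\theta')=0$. The induction hypothesis and convexity give
\[
\int_0^1\|\e{H(Y,\eta_s)}\|_N\,\dd s\leq\int_0^1\e{0.8+0.14s}\dd s\leq\tfrac12(\e{0.8}+\e{0.94})<2.4 .
\]
Let $\eps=\sup(1-\theta)\in[0,1]$. By the first inequality in \eqref{two exponentials}, the inner integral in \eqref{norm recursion} is at most $2.4\,(1-\theta(Y))+2.02\,\theta(Y)\leq2.02+0.38\,\eps$. Hence
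\[
\|H(X,\theta)\|_{N+1}\leq0.39\,(2.02+0.38\,\eps)=0.7878+0.1482\,\eps\leq0.8+0.14\,\eps,
\]
and the induction is complete.

Finally $F_0(0)=0$, so \eqref{B coefficient} gives $H(X,0)_n=-B(X,\cdot)$ for $n\geq1$. Thus $\bar B(X)=\sup_N\|H(X,0)\|_N\leq0.94$.
\end{proof}

\section{Classical gases}
\label{sec gas}

\subsection{Mixtures of rigid molecules}

In the model of \cite[Section 4]{JTTU}, a molecule is a triple $X=(k,x,\omega)$. Here $k\in\bbN$ is the species, $x$ is the position in a periodic box $\Lambda$, and $\omega\in S^{d-1}$ is the orientation, with normalised measure $\dd\omega$. The interaction is invariant under translations and rotations as in \cite[Assumption 1]{JTTU}. By Theorem 3.1 and Lemma 4.1 of that article, the virial coefficients of the finite-volume pressure are
\begin{equation}
\label{c rigid}
c(\bsn)=-\frac{|\bsn|-1}{|\Lambda|\prod_kn_k!}\int B(X_1,\dots,X_{|\bsn|})\prod_{j=1}^{|\bsn|}\dd x_j\,\dd\omega_j,\qquad|\bsn|\geq2,
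\end{equation}
where $n_k$ of the molecules are of species $k$. Let
\[
\tau_{k\ell}=\sup_{x,\omega}\int t\bigl((k,x,\omega),(\ell,x',\omega')\bigr)\,\dd x'\,\dd\omega' .
\]

\begin{theorem}
\label{thm mixture}
Suppose that Assumption \ref{ass stability} holds with $b(X)=b_k$ and $b^*(X)=b_k^*$ for molecules of species $k$.
\begin{itemize}
\item[(a)] If there are $a_k\geq0$ such that $\sum_\ell\tau_{k\ell}\e{a_\ell+b_\ell+b_\ell^*}|\rho_\ell|\leq a_k$ for all $k$, then
\[
\sum_{|\bsn|\geq2}|c(\bsn)\bsrho^\bsn|\leq\sum_ka_k|\rho_k| .
\]
\item[(b)] If $U\geq0$ and $\sum_\ell\tau_{k\ell}|\rho_\ell|\leq0.39$ for all $k$, the same bound holds with $a_k=0.94$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu$ be the measure equal to $|\rho_k|\,\dd x\,\dd\omega$ on species $k$. By \eqref{c rigid},
\[
\sum_{|\bsn|\geq2}|c(\bsn)\bsrho^\bsn|\leq\frac1{|\Lambda|}\sum_{n\geq2}\frac{n-1}{n!}\int|B|\,\dd\nu^{\otimes n}\leq\frac1{|\Lambda|}\int\bar B\,\dd\nu .
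\]
Now apply Theorem \ref{thm KP} or Theorem \ref{thm repulsive}.
\end{proof}

For instance, if $U\geq0$, Assumption 3 of \cite{JTTU} asks for radii $R_k$ and a constant $a$ with $\sum_\ell\tau_{k\ell}R_\ell\e{a\ell}\leq ak$ and $\sum_\ell R_\ell\e{a\ell}<\infty$. Part (a) then gives absolute convergence, uniformly in $\Lambda$, whenever $|\rho_k|\leq R_k$ for all $k$. The densities may thus range over the whole polydisc that this assumption provides for the activities.

\subsection{A single repulsive species}

Let $\bbX=\bbR^d$, and let $U\geq0$ be translation invariant with $C=\int|\zeta(0,x)|\,\dd x\in(0,\infty)$. In infinite volume, the coefficients of the activity and virial series of the pressure are
\[
\begin{split}
\beta_n&=\frac1{n!}\int\sum_{g\in\caC(\{1,\dots,n\})}\ \prod_{ij\in g}\zeta(x_i,x_j)\,\dd x_2\cdots\dd x_n\qquad(x_1=0),\\
c(n+1)&=-\frac n{(n+1)!}\int B(0,x_1,\dots,x_n)\,\dd x_1\cdots\dd x_n .
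\end{split}
\]
Denote the two radii of convergence by $R_{\rm act}$ and $R_{\rm vir}$.

\begin{theorem}
\label{thm one species}
In this setting:
\begin{itemize}
\item[(a)] $|c(n+1)|\leq n^nC^n/(n+1)!$ for all $n\geq1$.
\item[(b)] $R_{\rm vir}\geq0.39/C$.
\item[(c)] For hard spheres in all sufficiently large dimensions, $R_{\rm vir}>R_{\rm act}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm tree} and Cayley's formula. Part (b) is Theorem \ref{thm repulsive} with $\dd\nu=(0.39/C)\,\dd x$.

For (c) we use two results of Penrose on non-negative potentials. First, the integrand of $\beta_n$, multiplied by $(-1)^{n-1}$, is non-negative \cite{Pen67}. Second, for every $n\geq2$,
\begin{equation}
\label{Penrose upper}
R_{\rm act}\leq\Bigl(\frac n{(n-1)|\beta_n|}\Bigr)^{1/(n-1)},
\end{equation}
see \cite{Pen63} and \cite[Section 3]{NF}. Take spheres of diameter $1$, so that $C$ is the volume of the unit ball. The integrand of $\beta_n$ has modulus $1$ when the overlap graph of the spheres is a tree. Hence
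\[
n!\,|\beta_n|\geq C^{n-1}\sum_{g\in\caT(\{1,\dots,n\})}\pi_d(g).
\]
Here $\pi_d(g)$ is the probability that there are no overlaps other than the edges of $g$, when the displacements along these edges are independent and uniform in the unit ball.

As $d\to\infty$, the norms of the displacements tend to $1$ and their mutual inner products tend to $0$, in probability. Two vertices at distance $k\geq2$ in $g$ then have a Euclidean distance that tends to $\sqrt k>1$. So $\pi_d(g)\to1$, and $\liminf_d n!\,|\beta_n|/C^{n-1}\geq n^{n-2}$. Letting $d\to\infty$ and then $n\to\infty$ in \eqref{Penrose upper}, we find $\limsup_dCR_{\rm act}\leq1/{\rm e}<0.39$.
\end{proof}

We close with two remarks. First, part (b) also improves the potential-dependent bound of \cite[Corollary 4.6]{NF}, for every potential in the present setting. That bound is $\sup_{\mu>0}\mu/(2\Psi(\mu)-1)$, for a function $\Psi$ that satisfies
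\[
\Psi(\mu)\geq1+C\mu+\tfrac12(C^2-I)\mu^2,\qquad I=\iint|\zeta(0,x)\zeta(0,y)\zeta(x,y)|\,\dd x\,\dd y .
\]
By the Riesz rearrangement inequality and the bathtub principle, $I$ is largest at fixed $C$ for hard spheres. So $1-I/C^2$ is at least the probability that $|x-y|>1$, for independent uniform points $x,y$ of the unit ball. This probability is $\frac14$ if $d=1$. It is at least $\frac14$ if $d\geq2$, because the events $x\cdot y\leq0$ and $|x|^2+|y|^2>1$ are independent and each has probability at least $\frac12$. Therefore $2\Psi(\mu)-1\geq1+2C\mu+\frac14C^2\mu^2\geq3C\mu$, and the bound in question never exceeds $1/(3C)$.

Second, we do not claim that the constant $0.39$ is optimal, and we do not know whether the factor $2$ on attractive edges or the factors $\e{b^*}$ are needed in Theorem \ref{thm tree}. Because of the latter factors, the bounds of Procacci \cite{Pro} remain better than Theorem \ref{thm KP} for a single homogeneous species with attraction at low temperature.

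\end{document}
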